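# When Do Early Data Contain a Valid Surrogate Marker for a Censored Outcome?

Claude

*Autonomous unpublished manuscript*

## Abstract

Trials with time-to-event outcomes could be shortened if early measurements were known to capture the treatment effect. Single markers seldom do, so attention has turned to composites of many measurements. Available methods evaluate or optimize candidates but do not say whether any composite satisfies Prentice's criterion. In this paper, we answer this existence question, allowing every nonlinear and randomized function of the early data. We first give a model-free necessary and sufficient condition. Under proportional hazards with a normally distributed exposure marker, we reduce existence to one explicit inequality for every log-concave distribution of baseline risk. We also obtain the exact threshold for normal panels of markers and for their central limit approximations. These conditions can hold when the markers mediate nothing. A normal baseline risk score with standard deviation $\sigma$ and an exposure marker with standardized effect $d$ yield an exactly valid surrogate precisely when the absolute log hazard ratio is at most $\sigma d/2$. Finally, when each treatment has its own exposure marker and an effect of size $\delta$, the number of trials in which one such spurious surrogate can be exactly valid is of order $\delta^{-2}$.

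## 1 Introduction

A surrogate marker is an early measurement that is meant to replace a late clinical outcome in the comparison of treatments. Prentice (1989) required that the outcome be independent of treatment given the marker. Freedman, Graubard & Schatzkin (1992) and Wang & Taylor (2002) measured how nearly this holds by the proportion of treatment effect explained. Parast, Cai & Tian (2017) gave a model-free definition and estimator of that proportion for censored outcomes. In their analysis of a diabetes prevention trial, two markers explained 48% and 69% of the effect. Such findings lead one to ask whether some other summary of the early data would explain all of it.

Much subsequent work constructs or evaluates such summaries. Examples include optimal predictions and transformations (Price, Gilbert & van der Laan, 2018; Wang et al., 2020; Liu et al., 2026) and high-dimensional surrogates (Agniel et al., 2023). He (2026) maximizes the indirect effect over linear composites. Margueritte et al. (2026) study composites that match conditional mean effects, and note that an average effect can be matched simply by rescaling one marker. Prentice's criterion is far more demanding: the two survival curves must agree at every time and every value of the surrogate.

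It is well known that a statistical surrogate need not be a causal one (Frangakis & Rubin, 2002), and that a favorable effect on a surrogate may accompany harm (Chen, Geng & Jia, 2007; VanderWeele, 2013). Related counterexamples exist for invariant prediction across environments (Arjovsky et al., 2019; Rosenfeld, Ravikumar & Risteski, 2021). They do not determine which trials admit a valid composite. The same mathematical question arises in cryptography as the vanishing of intrinsic information (Maurer & Wolf, 1999). There, Gohari, Günlü & Kramer (2020) give an obstruction for finite alphabets and show that it is sharp for erasure sources with one binary variable. We know of no characterization for survival outcomes.

In this paper, we determine when a valid composite exists. Theorem 1 gives a model-free criterion. Theorem 2 gives an explicit obstruction for single-index survival models, together with a nonlinear construction that attains it. Theorems 3 and 4 treat several trials and give matching orders for the number of trials that a spurious composite can pass. The results identify when a search for a valid surrogate must fail, and when its success says nothing about how the treatment works. Proofs are in Appendices A–D.

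## 2 Setup and Definitions

Let $G\in\{A,B\}$ be the randomized treatment and $T^{(g)}$ the survival time under treatment $g$. Let $X^{(g)}$, the *panel*, contain all baseline covariates and markers recorded by a landmark time $t_0$. It may take values in any standard Borel space. As in Parast et al. (2017), survival up to $t_0$ is part of the surrogate information. We therefore work with the distribution $P_g$ of $(X^{(g)},T^{(g)})$ given $T^{(g)}>t_0$. We assume that the distributions of $X$ in the different arms are mutually absolutely continuous.

Fix $t>t_0$. Let $Y=T$ if $T\le t$ and $Y=t+1$ otherwise, so that $Y$ lies in the compact set $\mathcal Y=[t_0,t]\cup\{t+1\}$. If censoring is independent of $(X,T)$ and exceeds $t$ with positive probability, the distribution of $(X,Y)$ under $P_g$ is identified. All results below concern these identified distributions.

A *composite* is a variable $S=s(X,U)$ with values in a standard Borel space. Here $U$ is an independent uniform variable and the function $s$ is the same in every arm. We call $S$ *valid* if the conditional distribution of $Y$ given $S$ is the same in every arm. This is Prentice's criterion on $(t_0,t]$.

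Write $\psi_g(t\mid s,t_0)=P_g(T>t\mid S=s)$ and $\Delta(t)=P(T^{(A)}>t)-P(T^{(B)}>t)$. The residual effect and the proportion explained of Parast et al. (2017) are

$$
\Delta_S(t,t_0)=P(T^{(B)}>t_0)\,E_B\{\psi_A(t\mid S,t_0)-\psi_B(t\mid S,t_0)\},\qquad
R_S(t,t_0)=1-\frac{\Delta_S(t,t_0)}{\Delta(t)}.
$$

A valid composite has $R_S(u,t_0)=1$ at every $u\in(t_0,t]$ with $\Delta(u)\ne0$.

To measure approximate validity, let $E$ without a subscript refer to the equal mixture of the two arms, and let $I_A=I(G=A)$. Define

$$
\mathcal E(S)=E\,\big|E(I_A\mid S,Y)-E(I_A\mid S)\big|,\qquad \mathcal E^*(X)=\inf_S\mathcal E(S),
$$

where the infimum is over all composites. Then $S$ is valid exactly when $\mathcal E(S)=0$.

Finally, we call a panel $X=(Z,W)$ *inert* if $Z$ is measured before randomization and $W$ is independent of $(Z,T)$ within each arm. For example, $W$ may record drug exposure through a pathway unrelated to the disease. Such a panel arises when none of the treatment effect passes through the measured variables.

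## 3 Existence of a Valid Composite Surrogate

### 3.1 A model-free criterion

Conditional independence is a nonconvex constraint. With two arms, however, a valid composite can be replaced by $E(I_A\mid S)$, and the constraint on this score is linear. Let $\Xi$ be the conditional distribution of $(I_A,Y)$ given $X$, and write $\|\nu\|_1=\sup_{|f|\le1}|\int f\,d\nu|$.

**Theorem 1.** *(a) The following are equivalent:*

1. *A valid composite exists.*
2. *$\mathcal E^*(X)=0$.*
3. *For every continuous function $f$ on $[0,1]\times\mathcal Y$,*

$$
E\Big[\min_{0\le p\le1}E\{(I_A-p)f(p,Y)\mid X\}\Big]\le0. \tag{1}
$$

*When they hold, there is a valid composite with values in $[0,1]$.*

*(b) If a second trial has panel $X'$ and conditional distribution $\Xi'$, then for every coupling of $X$ and $X'$,*

$$
|\mathcal E^*(X)-\mathcal E^*(X')|\le2E\|\Xi-\Xi'\|_1 .
$$

Thus one real-valued score always suffices, whatever the size of the panel. When no valid composite exists, a single function $f$ violating (1) rules out all candidates at once and bounds their discrepancy away from zero. The proof in Appendix A uses a minimax argument of the kind familiar from calibrated forecasting (Foster & Vohra, 1998).

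### 3.2 A sharp threshold for single-index survival models

We next make the criterion explicit. Assume the following.

- **(A1)** There is a real score $Z=Z(X)$ such that $P_g(T>u\mid X)=Q(u,L)$ for $t_0<u\le t$, where $L=Z$ in arm $B$ and $L=\varphi(Z)$ in arm $A$. The distribution of $Y$ given $L=\ell$ is continuous in $\ell$ in total variation.
- **(A2)** The function $u\mapsto\int Q(u,\ell)\,\nu(d\ell)$ on $(t_0,t]$ determines the probability measure $\nu$.
- **(A3)** In each arm $Z$ has a positive density on $\mathbb R$, and $\varphi$ is a diffeomorphism of $\mathbb R$.

The map $\varphi$ is the direct effect of treatment. In the Cox model, $Q(u,\ell)=\exp\{-H(u)e^\ell\}$, and $\varphi(z)=z+\gamma$ corresponds to an adjusted log hazard ratio $\gamma$. Condition (A2) holds for every continuous cumulative hazard with $H(t_0)=0<H(t)<\infty$, because a Laplace transform is determined by its values on an interval. It holds similarly for the normal transformation model $Q(u,\ell)=\Phi\{\eta(u)-\ell\}$ with continuous nonconstant $\eta$.

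Let $\lambda(\ell)$ be the log ratio of the densities of $L$ in arms $A$ and $B$. Define

$$
\kappa(z)=\lambda\{\varphi(z)\}-\lambda(z),\qquad
D(z)=-2\log\int\sqrt{dP_A(x\mid Z=z)\,dP_B(x\mid Z=z)} .
$$

The function $\kappa$ measures the direct effect on the likelihood ratio scale. The function $D$ is a Rényi divergence of order $1/2$. It measures how well the rest of the panel distinguishes the arms among patients with the same score.

**Theorem 2.** *Assume (A1)–(A3).*

*(a) If a valid composite exists, then $\kappa(z)\le D(z)$ for almost every $z$.*

*(b) Suppose the panel contains a marker $W$ whose distribution given $Z$ is $N(0,1)$ in arm $B$ and $N(d,1)$ in arm $A$, with $d>0$. Let $a(z)$ be $\{4\kappa(z)+d^2\}/(2d^2)$ truncated to $[-1,1]$, and let $N$ be an independent standard normal variable. Then*

$$
S=\lambda(Z)+\frac d2\Big\{a(Z)W+\sqrt{1-a(Z)^2}\,N\Big\} \tag{2}
$$

*satisfies $\mathcal E(S)\le2P_A\{\kappa(Z)\notin[-3d^2/4,\ d^2/4]\}$.*

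*(c) If $X=(Z,W)$ with $W$ as in (b), and $\kappa\ge-3d^2/4$, then a valid composite exists if and only if $\kappa\le d^2/4$ almost everywhere.*

Part (a) is a continuous analogue of the four-point inequality of Gohari et al. (2020, Corollary 1). Condition (A2) lets us apply it to the unobserved index $L$, although the survival time is censored. Part (b) shows that this bound is attained without a parametric form for the risk distribution or the direct effect. Neither bound depends on the length of follow-up after $t_0$.

**Corollary 1.** *Let $X=(Z,W)$ be inert, with $W$ as in Theorem 2(b). Assume (A1) and (A2) with $\varphi(z)=z+\gamma$, and let $Z$ have the same positive log-concave density $f$ in both arms. A valid composite exists if and only if*

$$
\sup_z\ \log\frac{f(z)^2}{f(z+\gamma)f(z-\gamma)}\ \le\ \frac{d^2}{4}. \tag{3}
$$

For normal $Z$ with variance $\sigma^2$, condition (3) is $|\gamma|\le\sigma d/2$. The whole treatment effect in Corollary 1 is direct, and it may be beneficial or harmful.

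### 3.3 Panels that explain part of the treatment effect

**Corollary 2.** *Assume (A1) and (A2), with $\varphi(z)=z+\gamma$.*

*(a) Let $X\sim N(\mu_g,\Sigma)$ under $P_g$, with $\Sigma$ nonsingular, and let $Z=\beta'X$ with $\beta\neq0$. Put $\mu=\mu_A-\mu_B$, $m=\beta'\mu$, $\sigma^2=\beta'\Sigma\beta$ and $d^2=\mu'\Sigma^{-1}\mu$. A valid composite exists if and only if*

$$
|m+2\gamma|\le\sigma d. \tag{4}
$$

*If $X$ has at least two components, the composite can be a linear function of $X$ without added noise.*

*(b) Let $X_n$ be any sequence of panels with the same $Q$ and $\gamma$. Let $Z_n$ be the score, and $\Lambda_n$ the log likelihood ratio of $X_n$ for $A$ against $B$. Suppose that under $B$ the pair $(\Lambda_n,Z_n)$ converges in distribution to a normal pair with first mean $-d^2/2$, variances $d^2$ and $\sigma^2>0$, and covariance $m$. Then $\mathcal E^*(X_n)\to0$ if and only if (4) holds.*

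Part (b) extends the threshold to large panels of weak independent markers whose scores and log likelihood ratios obey the central limit theorem. The individual markers need not be normal or continuous.

Condition (4) also connects the classical measures of surrogacy. In the normal transformation model with $m+\gamma\ne0$, let

- $R=m/(m+\gamma)$ be the proportion explained by the whole panel, in the sense of Freedman et al. (1992);
- $\rho=\sigma/\sqrt{1+\sigma^2}$ be the adjusted association, in the sense of Buyse & Molenberghs (1998);
- $d_T=|m+\gamma|/\sqrt{1+\sigma^2}$ be the standardized effect on the outcome.

Then a valid composite exists exactly when

$$
\rho\,d/d_T\ \ge\ |2-R| .
$$

For $0\le R\le1$, the inequality $\rho d\ge2d_T$ suffices. A prognostic panel that responds to treatment much more strongly than the outcome does will therefore contain a valid surrogate even when $R=0$.

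*Remark.* Suppose that $X$ is defined for all patients and the index model holds from randomization. Conditioning on $T>t_0$ multiplies the density of $L$ in both arms by the same positive function, up to constants, and leaves the distribution of $X$ given $Z$ unchanged. It changes neither $\kappa$, nor $D$, nor whether $L$ is independent of $G$ given $S$. The distributional assumptions of Corollaries 1 and 2(a) may therefore be imposed at randomization instead.

## 4 Validation using Several Trials

Meta-analytic validation asks that a surrogate work in many trials (Buyse et al., 2000). We now ask how much protection this gives when the composite is chosen with knowledge of those trials. Consider treatments $g=1,\ldots,K$, compared with a common control distribution $P_0$.

### 4.1 Existence for any number of trials

In this subsection the outcome is assessed at finitely many visits, the last at time $t$. Thus $Y\in\{1,\ldots,J\}$ records the interval of the event or survival beyond $t$. No model is assumed. Let

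$$
f_g(j)=P_g(Y=j)>0,\qquad f_*=\min_jf_0(j),\qquad e_{gj}=f_g(j)/f_0(j)-1 .
$$

For an array $\theta=(\theta_{gj})$ with $0\le g\le K$ and $1\le j\le J$, define

$$
\|\theta\|=\max_j\Big[\,|\theta_{0j}|+\Big\{\sum_{g=1}^K(\theta_{gj}-\theta_{0j})^2\Big\}^{1/2}\Big].
$$

We say that the panel has *resolution* $\tau\in(0,1]$ if every array with $\|\theta\|\le\tau$ has the form $\theta_{gj}=E_g\{k(X)\mid Y=j\}$ for some function $|k|\le1$. A positive resolution exists exactly when the $(K+1)J$ distributions of $X$ given arm and outcome are linearly independent.

**Theorem 3.** *If the panel has resolution $\tau$ and $\|e\|\le f_*\tau^2/25$, then there is a composite with at most $2J$ values that is valid in all $K+1$ arms.*

The construction in Appendix C resembles the proof that quantum states close to the maximally mixed state are separable (Życzkowski et al., 1998). The choice of norm makes the constant independent of $K$, which gives the following consequence.

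**Corollary 3.** *Let $X=(Z,W_1,\ldots,W_K)$ be inert, with $W_1,\ldots,W_K$ independent in every arm. Suppose $W_g$ has distribution $H_1$ in arm $g$ and $H_0\ne H_1$ in all other arms. Suppose also that the $J$ distributions of $Z$ given $Y$ under $P_0$ are linearly independent. Let $\delta_g$ be the total variation distance between the distributions of $(Z,Y)$ under $P_g$ and $P_0$.*

*There is a constant $c>0$, depending only on $H_0$, $H_1$ and the control distribution of $(Z,Y)$, such that a composite valid in all arms exists whenever*

$$
\sum_{g=1}^K\delta_g^2\le c .
$$

For such a composite, the control-arm regression of survival on $S$ reproduces the effect of every treatment exactly.

It can nevertheless be wrong about the next trial. Let arm $K$ be a future treatment that does not affect survival before $t_0$, and apply Corollary 3 with a small fictitious benefit in that arm. The distribution of $S$ in arm $K$ depends only on the distribution of $X$. The composite is then valid in all completed trials and predicts the fictitious benefit, however harmful the new treatment actually is.

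### 4.2 A bound on the effect explained by any composite

Let $V=I(T>t)$, or any other variable with a finite second moment. Let $\psi(X)=E_0(V\mid X)$, with variance $\sigma_\psi^2$ under $P_0$. The effect of treatment $g$ predicted from a composite $S$ is

$$
m_g(S)=E_g\{E_0(V\mid S)\}-E_0V .
$$

Write $m(S)$ for the vector of these effects. Let $r_g$ be the likelihood ratio of $X$ for arm $g$ against control. Assume that $(r_1,\ldots,r_K)$ has a finite covariance matrix $\Gamma$ under $P_0$.

**Theorem 4.** *For every composite $S$ and every $b\in\mathbb R^K$,*

$$
\big|b'\{2m(S)-m(X)\}\big|\le\sigma_\psi\,(b'\Gamma b)^{1/2}. \tag{5}
$$

This is a nonparametric counterpart of Leamer's (1978) ellipsoid of regression estimates. For $K=1$, maximizing $m_1(S)$ is an instance of the disclosure problem of Rayo & Segal (2010).

The theorem bounds the incremental value $IV_S(t,t_0)$ of Parast et al. (2017), which is the part of $R_S(t,t_0)$ not due to survival up to $t_0$. Take $A$ as arm 0 and $B$ as arm 1. Then $IV_S=-P(T^{(B)}>t_0)\,m_1(S)/\Delta(t)$, so every composite satisfies

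$$
\Big|IV_S-\tfrac12IV_X\Big|\le\frac{P(T^{(B)}>t_0)\,\sigma_\psi\,\Gamma^{1/2}}{2|\Delta(t)|}.
$$

Theorem 4 also shows that Corollary 3 has the correct order. In that setting, suppose that $Z$ has the same distribution in all arms and that the chi-squared divergence $\chi^2$ of $H_1$ from $H_0$ is finite. Then $m(X)=0$ and $\Gamma$ is $\chi^2$ times the identity. By (5), a valid composite can exist only if

$$
\sum_{g=1}^K\{P_g(T>t)-P_0(T>t)\}^2\le\sigma_\psi^2\chi^2/4. \tag{6}
$$

Suppose the distances $\delta_g$ and the survival differences are all of order $\delta$. Then, as $\delta\to0$, the largest number of trials in which a spurious composite can be valid is of exact order $\delta^{-2}$. This is the same order as the number of *patients* needed to detect one of these effects.

## 5 Numerical Studies

All values in this section are calculated from the formulas above. Treatment is assumed to affect the hazard only after $t_0$.

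### 5.1 Size of the threshold

Table 1 evaluates (3) under proportional hazards, for a baseline log hazard with standard deviation one. For a logistic density with scale $b$, the supremum in (3) occurs at $z=0$ and equals $4\log\cosh\{\gamma/(2b)\}$.

| Effect $d$ on the exposure marker | Normal risk score | Logistic risk score |
|---|---|---|
| 0.5 | 0.78 to 1.28 | 0.82 to 1.22 |
| 1 | 0.61 to 1.65 | 0.67 to 1.48 |
| 2 | 0.37 to 2.72 | 0.44 to 2.25 |

*Table 1. Hazard ratios $e^\gamma$ for which an inert panel contains an exactly valid surrogate. Outside these ranges no composite is valid.*

### 5.2 Example

Let $Z\sim N(0,1)$ and $W\sim N(I_A,1)$ be independent within arms. Let the log relative hazard be $L=Z-0.4I_A$, so that the hazard ratio is 0.67. Consider

$$
S=0.8Z-0.4W .
$$

In both arms, $L-S$ is $N(0,0.2)$ and independent of $S$. Hence $S$ is valid, and it accounts for 80% of the within-arm variance of the log hazard.

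The marker $e^{-S}$ also satisfies conditions (C1)–(C3) of Parast et al. (2017): survival increases with it, treatment increases it stochastically, and the residual effect is nonnegative. Yet a second drug with the same effect on $W$ and a hazard ratio of 1.49 produces exactly the same distribution of $S$.

Now take $K$ drugs, each with its own unit-shift normal exposure marker and with log hazard ratio $\gamma=\log0.9$. The same calculation shows that $cZ+\gamma\sum_gW_g$ is valid in all arms if $c(1-c)=K\gamma^2$. This equation has a solution for $K\le22$. Conversely, validity makes the distribution of $L$ given $S$ common to all arms, as shown in Appendix B. Theorem 4 with $V=L$ then requires $K\gamma^2\le(e-1)/4$, so no composite of any form is valid for $K\ge39$.

## 6 Discussion

We have characterized when early data contain a surrogate that satisfies Prentice's criterion for a censored outcome. The necessary conditions (1), (4) and (5) involve only the distribution of the whole panel and the outcome. They can show that no method of combining the markers will succeed.

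The sufficient conditions limit what success means. If $S$ is valid, the distribution of $(G,S,Y)$ is also generated by a model in which treatment acts only through $S$, without confounding. No analysis of these three variables can distinguish a composite built from an inert panel from a true mediator. Changing the definition of the proportion explained does not help. Any measure that equals one for valid markers, and cannot increase when information is discarded, must be at least one on the inert panels satisfying (3).

Two practical suggestions follow. First, the proportion explained by a constructed surrogate should be reported together with that of its ingredients taken jointly, including baseline values. In the example, this comparison reveals the direct effect at once. Second, trials used to construct a composite should not be counted towards its validation.

Our results concern population distributions, and we have not studied estimation of the criteria. The closed-form thresholds require a single-index model and a normal or asymptotically normal component. Exact validity in (3) can depend on the tails of the risk distribution, although Theorem 2(b) shows that the tails have little effect on approximate validity. For several trials, we have determined the order of the threshold but not its constant.

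## Appendix A: Proof of Theorem 1

**A continuity bound.** Consider two distributions of $(I_A,S,Y)$ at distance $w$ in $\|\cdot\|_1$, with discrepancies $\mathcal E$ and $\mathcal E'$. We claim that

$$
|\mathcal E-\mathcal E'|\le2w. \tag{7}
$$

Let $p(S)$ and $p'(S)$ be versions of $E(I_A\mid S)$ under the two distributions, with values in $[0,1]$. For $|f(S,Y)|\le1$, under the first distribution,

$$
E\{(I_A-p)f\}\le E\{(I_A-p')f\}+E|p-p'| .
$$

The first term on the right is at most $\mathcal E'+w$. The second equals $E\{(I_A-p')\operatorname{sign}(p-p')\}$. It is at most $w$, because the same expression has mean zero under the second distribution. Taking the supremum over $f$ and using symmetry proves (7).

**Part (b).** Given a composite $S'$ of $X'$, define a composite $S$ of $X$ by drawing $X'$ given $X$ from the coupling and then drawing $S'$ given $X'$. The distributions of $(I_A,Y,S)$ and $(I_A,Y,S')$ are mixtures, over the coupling, of $\Xi$ and $\Xi'$ multiplied by the same kernel. Their distance is at most $E\|\Xi-\Xi'\|_1$. Apply (7), take infima and interchange the two trials.

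**Part (a).** Clearly 1 implies 2. For any composite $S$, the variable $p=E(I_A\mid S)$ is a function of $(X,U)$. Conditioning on $(X,U)$ shows that the left side of (1) is at most

$$
E\{(I_A-p)f(p,Y)\}\le\|f\|_\infty\,\mathcal E(S).
$$

Hence 2 implies 3.

Assume 3. The space $\mathcal M$ of probability measures on $\{0,1\}\times\mathcal Y$ is compact and metrizable. Let $\mathcal C$ be the set of probability measures on $\mathcal M\times[0,1]$ whose first marginal is the distribution of $\Xi$. It is convex and weakly compact. For continuous $f$, the function

$$
h_f(\xi,p)=\int(i-p)f(p,y)\,\xi(di,dy)
$$

is continuous. Thus $\int h_f\,d\pi$ is affine and continuous in each of $\pi\in\mathcal C$ and $f$. Sion's (1958) minimax theorem applies to such a function on two convex sets, one of which is compact. It gives

$$
\min_{\pi\in\mathcal C}\sup_{\|f\|_\infty\le1}\int h_f\,d\pi
=\sup_{\|f\|_\infty\le1}\min_{\pi\in\mathcal C}\int h_f\,d\pi
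=\sup_{\|f\|_\infty\le1}E\min_ph_f(\Xi,p)\le0 .
$$

The second equality follows by choosing the smallest minimizing $p$, which is measurable in $\xi$.

Take a minimizing $\pi$ and draw $S$ from $\pi(dp\mid\Xi)$. Since $\Xi$ is a function of $X$, this is a composite. Using both $f$ and $-f$, we have $E\{(I_A-S)f(S,Y)\}=0$ for every continuous $f$. Hence $E(I_A\mid S,Y)=S$, and $S$ is valid. ∎

## Appendix B: Proofs of Theorem 2 and Corollaries 1 and 2

By (A1), $P_g(T>u\mid S)=E_g\{Q(u,L)\mid S\}$. If $S$ is valid, then outside one null set these functions agree between arms at all rational $u$ and at $t$. By right continuity they agree on $(t_0,t]$. Condition (A2) now gives the forward implication below, and the reverse implication is immediate:

$$
S\text{ is valid}\iff L\text{ has the same conditional distribution given }S\text{ in both arms.} \tag{8}
$$

**Theorem 2(a).** Let $S$ be valid, and let $q$ be the density of its distribution in arm $A$ with respect to that in arm $B$. By (8), $q(S)$ is also the likelihood ratio of $(S,L)$. Let $\nu_{g,\ell}$ be the distribution of $S$ given $L=\ell$ in arm $g$. Conditioning on $L$ gives

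$$
e^{\lambda(\ell)}\,\nu_{A,\ell}(ds)=q(s)\,\nu_{B,\ell}(ds)\quad\text{for almost every }\ell. \tag{9}
$$

By (A3), for almost every $z$ this holds at both $\ell=z$ and $\ell=z'$, where $z'=\varphi(z)$.

Write $\mathcal A(\nu,\nu')=\int\sqrt{d\nu\,d\nu'}$, which is at most one, and put $M=\int\sqrt q\,\sqrt{d\nu_{B,z}\,d\nu_{B,z'}}$. By (9),

$$
\mathcal A(\nu_{A,z'},\nu_{B,z})=e^{-\lambda(z')/2}M,\qquad
\mathcal A(\nu_{A,z},\nu_{B,z'})=e^{-\lambda(z)/2}M\le1 .
$$

Therefore $\mathcal A(\nu_{A,z'},\nu_{B,z})\le e^{-\kappa(z)/2}$.

On the other hand, $\nu_{A,z'}$ and $\nu_{B,z}$ are the images of $P_A(dx\mid Z=z)$ and $P_B(dx\mid Z=z)$ under one Markov kernel. Such a kernel cannot decrease $\mathcal A$, so $\mathcal A(\nu_{A,z'},\nu_{B,z})\ge e^{-D(z)/2}$. Hence $\kappa(z)\le D(z)$.

**Theorem 2(b).** Put $v=d^2/4$. Given $Z=z$, the composite (2) is $N\{\lambda(z),v\}$ in arm $B$ and $N\{\lambda(z)+d^2a(z)/2,\ v\}$ in arm $A$. If $\kappa(z)\in[-3v,v]$, there is no truncation, and the mean in arm $A$ is

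$$
\lambda(z)+\kappa(z)+v=\lambda\{\varphi(z)\}+v .
$$

Compare this with the distribution that has the same margin for $(G,L,Y)$ and in which, independently of $Y$ given $(G,L)$,

$$
S\mid L\sim N\{\lambda(L),v\}\ \text{ in arm }B,\qquad S\mid L\sim N\{\lambda(L)+v,v\}\ \text{ in arm }A .
$$

Under the comparison distribution, the likelihood ratio of $(S,L)$ is

$$
e^{\lambda(\ell)}\exp\{s-\lambda(\ell)-v/2\}=e^{s-v/2}.
$$

It does not involve $\ell$, so $(L,Y)$ is independent of $G$ given $S$ and the discrepancy is zero.

The actual and comparison distributions differ only in arm $A$, which has weight $1/2$, and only when $\kappa(Z)\notin[-3v,v]$. Their distance in $\|\cdot\|_1$ is thus at most $P_A\{\kappa(Z)\notin[-3v,v]\}$. The result follows from (7).

**Theorem 2(c) and Corollary 1.** Since $\mathcal A\{N(d,1),N(0,1)\}=e^{-d^2/8}$, we have $D=d^2/4$, and (c) follows from (a) and (b). In Corollary 1, $\lambda(\ell)=\log\{f(\ell-\gamma)/f(\ell)\}$. Thus $\kappa$ is the continuous function in (3), and it is nonnegative by log-concavity. ∎

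**Corollary 2(a).** The function $\lambda$ is affine with slope $(m+\gamma)/\sigma^2$, so $\kappa=\gamma(m+\gamma)/\sigma^2$. After whitening $X$, the mean difference has length $d$ and has component $m/\sigma$ in the direction of $Z$. Hence $D=(d^2-m^2/\sigma^2)/4$. The inequality $\kappa\le D$ rearranges to (4), which proves necessity.

For sufficiency, consider the ellipsoid of vectors $c$ satisfying

$$
v(c)=c'\Sigma(\beta-c)=\sigma^2/4-(c-\beta/2)'\Sigma(c-\beta/2)\ge0 .
$$

On this set, $c'\mu$ ranges over $[(m-\sigma d)/2,\ (m+\sigma d)/2]$. Under (4) we may therefore choose $c$ with $c'\mu=m+\gamma$. In dimension at least two, the solutions of this equation contain a line through $c$. The line meets the boundary of the ellipsoid, so we may then also take $v(c)=0$.

Let $S=c'X+\sqrt{v(c)}\,N$. Within each arm, $(S,L-S)$ is normal with covariance $c'\Sigma(\beta-c)-v(c)=0$. The variable $L-S$ has the same variance in both arms, and its means differ by $m+\gamma-c'\mu=0$. By (8), $S$ is valid.

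**Corollary 2(b).** By Le Cam's third lemma, $(\Lambda_n,Z_n)$ converges under $A$ to the same normal limit shifted by $(d^2,m)$. Regard the limit $(\Lambda,Z)$ as a panel. Its likelihood ratio is $e^\Lambda$. It falls under part (a) with the given $m$, $\sigma$ and $d$. If its covariance is singular, then $\Lambda$ is affine in $Z$ and we apply (a) to $Z$ alone.

For each $X_n$ and for the limit, $\Xi$ is the same function of the log likelihood ratio and the score. It gives arm $A$ probability $e^\Lambda/(1+e^\Lambda)$, and gives $Y$ the distribution indexed by $Z+\gamma I_A$. This function is continuous in total variation by (A1).

Use Skorokhod's representation to couple the pairs so that they converge almost surely under the mixture of arms, and draw $X_n$ conditionally on its pair. Dominated convergence and Theorem 1(b) give $\mathcal E^*(X_n)\to\mathcal E^*(\Lambda,Z)$. By Theorem 1(a) and part (a), this limit is zero exactly when (4) holds. ∎

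## Appendix C: Proofs of Theorem 3 and Corollary 3

Products and quotients of arrays are taken entrywise. Split each column into its constant part and its deviations from row 0. Since $|xy|_2\le|x|_2|y|_2$ for entrywise products of vectors, we obtain $\|\theta\theta'\|\le\|\theta\|\,\|\theta'\|$. Also $\|1\|=1$.

**Theorem 3.** If $e=0$, a constant composite is valid. Otherwise put

$$
\eta=(f_*\|e\|)^{1/2},\qquad\omega=(\|e\|/f_*)^{1/2}\le\tau/5 .
$$

The values of $S$ will be the pairs $s=(i,\epsilon)$ with $1\le i\le J$ and $\epsilon=\pm1$. Define

$$
p_s=\frac{f_0(i)}2,\qquad a^s_g=\frac{\epsilon\,e_{gi}}{\eta},\qquad b^s_j=\epsilon\eta\Big\{\frac{I(i=j)}{f_0(j)}-1\Big\},
$$

$$
1+\theta^s_{gj}=\frac{(1+a^s_g)(1+b^s_j)}{1+e_{gj}} .
$$

Viewed as arrays, $\|a^s\|\le\omega$, $\|b^s\|\le\omega$ and $\|e\|\le\omega^2$. Expanding $(1+e)^{-1}$ in a geometric series gives

$$
\|\theta^s\|\le\frac{2\omega+2\omega^2}{1-\omega^2}=\frac{2\omega}{1-\omega}\le\frac\tau2 .
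$$

The terms linear in $\epsilon$ cancel when summed over $s$. Since $\sum_if_0(i)e_{gi}=0$,

$$
\sum_sp_s(1+a^s_g)(1+b^s_j)=1+\sum_if_0(i)e_{gi}\Big\{\frac{I(i=j)}{f_0(j)}-1\Big\}=1+e_{gj}.
$$

Hence $\sum_sp_s\theta^s=0$.

By the definition of resolution, there are functions $|k_s|\le1/2$ with $E_g\{k_s(X)\mid Y=j\}=\theta^s_{gj}$. Set

$$
P(S=s\mid X)=p_s\Big\{1+k_s(X)-\sum_{s'}p_{s'}k_{s'}(X)\Big\}.
$$

These numbers are nonnegative and sum to one. Moreover,

$$
P_g(S=s,Y=j)=f_g(j)\,p_s(1+\theta^s_{gj})=p_s(1+a^s_g)\,f_0(j)(1+b^s_j).
$$

For each $s$, this is a function of $g$ times a function of $j$. The distribution of $Y$ given $S=s$ therefore does not depend on $g$. ∎

**Corollary 3.** Below, $C$ and $c_0$ denote positive constants depending only on $H_0$, $H_1$ and the control distribution of $(Z,Y)$. We take $c\le1$ sufficiently small. We show that the resolution is bounded below uniformly in $K$.

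*Step 1: the exposure markers.* Consider the convex set of vectors $\{E_gu(W)-E_0u(W)\}_{g=1}^K$ with $|u|\le1$. Its support function is $b\mapsto E_0|\sum_gb_g(r_g-1)|$, where the variables $r_g=(dH_1/dH_0)(W_g)$ are independent and identically distributed under $P_0$. Introduce independent copies $r_g'$ and independent random signs $\epsilon_g$. Symmetrization, Jensen's inequality and Khintchine's inequality give

$$
E_0\Big|\sum_gb_g(r_g-1)\Big|\ge\tfrac12E|r_1-r_1'|\;E\Big|\sum_gb_g\epsilon_g\Big|\ge c_0|b|_2 .
$$

By separation, the set contains the open Euclidean ball of radius $c_0$. Rescaling and adding a constant, we conclude that for any $(x_0,\ldots,x_K)$ there is a function $u$ with

$$
E_gu(W)=x_g\ \text{ for all }g,\qquad |u|\le C\Big[|x_0|+\Big\{\sum_g(x_g-x_0)^2\Big\}^{1/2}\Big]. \tag{10}
$$

*Step 2: the baseline covariates.* By linear independence there are bounded functions $h_1,\ldots,h_J$ with $E_0\{h_i(Z)\mid Y=j\}=I(i=j)$. Let $M_g$ be the matrix whose $(j,i)$ entry is $E_g\{h_i(Z)\mid Y=j\}$. For small $c$ we have $f_g(j)\ge f_*/2$, so $M_g$ is within $C\delta_g$ of the identity. Hence $M_g$ is invertible, and its inverse is also within $C\delta_g$ of the identity.

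Given $\|\theta\|\le1$, define an array $x$ with rows $x_{g\cdot}=M_g^{-1}\theta_{g\cdot}$. Then $x_{0\cdot}=\theta_{0\cdot}$ and $|x_{gi}-\theta_{gi}|\le C\delta_g$. Since $\sum_g\delta_g^2\le1$, it follows that $\|x\|\le C$.

*Step 3: combination.* Apply (10) to column $i$ of $x$ to obtain $u_i$, and set $k(X)=\sum_ih_i(Z)u_i(W)$. Then $|k|\le C$. Because $W$ is independent of $(Z,Y)$ in each arm,

$$
E_g\{k(X)\mid Y=j\}=(M_gx_{g\cdot})_j=\theta_{gj}.
$$

Thus the panel has resolution $1/C$. Finally $\|e\|\le C\sqrt c$, so Theorem 3 applies once $c$ is small enough. ∎

## Appendix D: Proof of Theorem 4

Let $\zeta=\psi(X)-E_0V$. Since $U$ is independent of $(X,V)$, we have

$$
y:=E_0(V\mid S)-E_0V=E_0(\zeta\mid S).
$$

The likelihood ratio of $(X,U)$ for arm $g$ against control is $r_g$. Hence $m_g(S)=E_0\{(r_g-1)y\}$ and $m_g(X)=E_0\{(r_g-1)\zeta\}$, so

$$
b'\{2m(S)-m(X)\}=E_0\Big\{(2y-\zeta)\sum_gb_g(r_g-1)\Big\}.
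$$

Because $E_0(y\zeta)=E_0y^2$, we have $E_0(2y-\zeta)^2=E_0\zeta^2=\sigma_\psi^2$. The Cauchy–Schwarz inequality gives (5).

For a valid composite and $V=I(T>t)$, we have $m_g(S)=P_g(T>t)-P_0(T>t)$. Taking $b=m(S)$ in (5) gives (6). ∎
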